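\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the quenched local limit theorem\\ for stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunlap and Gu proved that the quenched density of a Brownian particle advected
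by a white-in-time, spatially smooth Gaussian velocity field is, at large times,
pointwise close to a heat kernel multiplied by a spacetime-stationary random
field. We give a short proof of their theorem. It rests on Nash's inequality and
on an energy identity for the transition density as a function of its starting
point. The proof uses no stochastic PDE theory, takes no long-time heat kernel
bounds as input, and improves the rate of convergence in every dimension.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and $\nu>0$. Let $V=(V(t,x))_{t\in\R,\,x\in\R^d}$ be an
$\R^d$-valued, spatially smooth Wiener process with $V(0,\cdot)=0$ and covariance
\[
\E V_i(\dif t,x)V_j(\dif s,y)=\delta(t-s)R_{ij}(x-y)\,\dif s\,\dif t,
\qquad R\in\mathcal{C}^\infty_{\mathrm c}(\R^d;\R^{d\times d}).
\]
Write $\F_{s,t}$ for the $\sigma$-algebra generated by the increments of $V$
between times $s$ and $t$, and put $\F=\F_{-\infty,\infty}$. Let $B$ be an
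independent two-sided Brownian motion in $\R^d$ with covariance $\nu I_d$ per
unit time. The position of the particle solves the It\^o equation
\begin{equation}\label{eq:SDE}
\dif X(t)=V(\dif t,X(t))+\dif B(t)
\end{equation}
with $X(0)=0$. After averaging over both noises, $X$ is a Brownian motion with
covariance matrix, generator, and density
\[
a=\nu I_d+R(0),\qquad L=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j,\qquad
G_t(x)=\frac{\exp\{-x\cdot a^{-1}x/(2t)\}}{[(2\pi t)^d\det a]^{1/2}}.
\]
For $t>0$, the quenched law $\Law[X(t)\mid\F]$ has a smooth random density
$u(t,\cdot)$; see Lemma~\ref{lem:density}. Our purpose is to give a simple proof
of the following comparison of $u$ with $G$. Almost sure statements about random
fields are understood to hold at each fixed point.

\begin{thm}\label{thm:main}
There exist a constant $C=C(R,\nu)<\infty$ and a spacetime-stationary random
field $U$, with $U>0$ almost surely and $\E U\equiv1$, such that for all $t\ge4$,
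\begin{equation}\label{eq:main}
\sup_{x\in\R^d}\E|u(t,x)-G_t(x)U(t,x)|^2\le Ct^{-d}
\Big(t^{-1/2}\one_{d=1}+t^{-1}\log t\,\one_{d=2}+t^{-1}\one_{d\ge3}\Big).
\end{equation}
Consequently, whenever $c<\frac12\one_{d=1}+\one_{d\ge2}$,
\begin{equation}\label{eq:ratio}
\lim_{t\to\infty}\sup\left\{\E\left|\frac{u(t,x)}{G_t(x)}-U(t,x)\right|^2\ :\
x\cdot a^{-1}x\le ct\log t\right\}=0.
\end{equation}
The following three conditions are equivalent: $U\equiv1$ almost surely;
$\sum_i\partial_iR_{ij}\equiv0$ for every $j$; and $\nabla\cdot V\equiv0$ almost
surely. Finally, for all $t,t_1,t_2\in\R$ and $x_1,x_2\in\R^d$,
\begin{align}
|\E[(U(t,x_1)-1)(U(t,x_2)-1)]|&\le C(1+|x_1-x_2|)^{-d},\label{eq:spacecorr}\\
|\E[(U(t_1,x_1)-1)(U(t_2,x_2)-1)]|&\le C(1+|t_1-t_2|)^{-d/4}.\label{eq:timecorr}
\end{align}
\end{thm}

With weaker exponents, this is the theorem of Dunlap and Gu
\cite[Theorem~1.1]{DG22}. In their statement, the factor in parentheses in
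\eqref{eq:main} is $t^{-1/3}\log t$ for $d=1$ and $t^{-2/(2+d)+\eps}$ for
$d\ge2$. The corresponding thresholds for $c$ are $1/3$ and $2/(2+d)$, and the
exponent $d/4$ in \eqref{eq:timecorr} is $(d-\eps)/4$. The remaining assertions
are the same, so Theorem~\ref{thm:main} implies their result in full. We are not
aware of a proof of that result other than the one in \cite{DG22}.

Local limit theorems with a random prefactor were obtained earlier for lattice
walks: in \cite{BMP99} for dynamical environments, in \cite{DeGu22} for
time-dependent balanced environments, and in \cite{BCR16} for ballistic walks in
static environments. For spacetime Dirichlet environments the prefactor is
Gamma-distributed; see \cite{BHL26}. Recent work on neighboring questions
includes Gaussian fluctuation limits for the quenched density \cite{KLM25,DP25}
and a central limit theorem for tracers in compressible velocity fields that are
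Markovian in time \cite{Kom26}.

The two mechanisms that we combine are both known. The first is the mean energy
balance for a scalar transported by a white-in-time velocity field, which does
not require incompressibility. It is familiar from the Kraichnan model; see
\cite{GV00,LJR02}, and \cite{DGP25} for a local version. The second is Nash's
derivation of heat kernel decay from an energy identity \cite{Nas58}. What we add
is the observation that, for the quenched transition density, the dissipated
energy controls every error term in the local limit theorem.

\subsection{Proof strategy}

Let $p_{s,t}(y,x)$ be the quenched density for the particle to travel from $y$ at
time $s$ to $x$ at time $t$. We fix the \emph{endpoint} $(t,x)$ and study
\begin{equation}\label{eq:mdef}
m_r(y)=p_{t-r,t}(y,x),\qquad M_r=M_r(t,x)=\int m_r(y)\,\dif y,\qquad
\En(r)=\E\|m_r\|_2^2,\qquad r>0.
\end{equation}
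As a function of the starting point, the density is transported like a scalar,
and so
\begin{equation}\label{eq:dissipation}
\En'(r)=-\nu\E\|\nabla m_r\|_2^2.
\end{equation}
The mass $M_r$ is not conserved. However, it is a martingale whose variance grows
at a rate at most $C\E\|\nabla m_r\|_2^2$, and by \eqref{eq:dissipation} this
rate is integrable at infinity. Hence $M_r$ converges in $L^2$, and its limit is
$U(t,x)$. Once the mass is bounded, Nash's argument gives $\En(r)\le Cr^{-d/2}$.

To prove \eqref{eq:main}, we take $s+r=t$ with both $s$ and $r$ comparable to
$t$, and write
\begin{equation}\label{eq:split}
u(t,x)-G_t(x)U(t,x)=\langle u(s)-G_s,m_r\rangle+\langle G_s-G_t(x),m_r\rangle
+G_t(x)\big(M_r-U(t,x)\big).
\end{equation}
The first term is small because $u(s)$ is independent of $m_r$ and $\nabla m_r$
is small. The second is controlled by a weighted form of \eqref{eq:dissipation}.
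The third is the tail of the martingale.

From \cite{DG22} we keep the use of the two-point motion, the construction of $U$
from constant data in the distant past, the idea behind \eqref{eq:split} of
averaging out the early noise, and the short deduction of \eqref{eq:timecorr}.
The lattice analogue of the martingale $M_r$ appears in \cite{RAS05}. Three parts
of the proof in \cite{DG22} are no longer needed: Kunita's theory of generalized
solutions of stochastic PDEs, which relies on partial Malliavin calculus; the
construction of, and two-sided bounds for, an invariant density for the
separation of two particles; and Escauriaza's Gaussian bounds for
nondivergence-form equations \cite{Esc00}, which supply the long-time decay
there.

Section~\ref{sec:setup} states the three classical results that we use and proves
the energy estimates. Section~\ref{sec:stationary} treats $U$, and
Section~\ref{sec:proof} bounds the terms of \eqref{eq:split}.

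\section{Setup and preliminaries}\label{sec:setup}

Constants $C$ depend only on $R$ and $\nu$ (and hence on $d$), and may differ at
each occurrence. We write $\langle f,g\rangle=\int fg$ and $\|\cdot\|_q$ for the
norm of $L^q(\R^d)$; matrices carry the operator norm. Put $\kappa=\|R\|_1/\nu$.
By Young's inequality, every $F\in L^2(\R^d;\R^d)$ satisfies
\begin{equation}\label{eq:young}
\iint F(y)\cdot R(y-y')F(y')\,\dif y\,\dif y'\le\kappa\nu\|F\|_2^2.
\end{equation}

The first result that we quote is Nash's inequality \cite{Nas58}: for
$f\in L^1(\R^d)\cap H^1(\R^d)$,
\begin{equation}\label{eq:nash}
\|f\|_2^2\le C\big(\|\nabla f\|_2^2\big)^{d/(d+2)}\big(\|f\|_1^2\big)^{2/(d+2)}.
\end{equation}

The second is the existence of the flow \cite[Theorems~4.5.1 and~4.6.5]{Kun97}.
Let $\varphi_{s,t}(y)$ be the solution of \eqref{eq:SDE} at time $t$ started from
$y$ at time $s\le t$. These solutions can be chosen so that each $\varphi_{s,t}$
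is a diffeomorphism of $\R^d$, determined by the increments of $V$ and $B$ on
$[s,t]$, and so that $\varphi_{q,t}=\varphi_{s,t}\circ\varphi_{q,s}$ for
$q\le s\le t$.

The third is the classical theory of parabolic equations on bounded time
intervals, applied to the two-point motion. Let $X$ and $Y$ solve \eqref{eq:SDE}
with the same $V$ and with independent copies of $B$. They are conditionally
independent given $\F$, and their covariation is
$\dif\langle X_i,Y_j\rangle=R_{ij}(X-Y)\,\dif t$ \cite[Theorem~3.2.4]{Kun97}.
Thus $(X,Y)$ is a diffusion on $\R^{2d}$ with generator
\begin{equation}\label{eq:generator}
\mathcal L=L_y+L_{y'}+\sum_{i,j}R_{ij}(y-y')\partial_{y_i}\partial_{y'_j}.
\end{equation}
The coefficients and all their derivatives are bounded. The diffusion matrix is
$\nu I_{2d}$ plus the covariance matrix of $(V(1,y),V(1,y'))$, so it is uniformly
elliptic. Such a diffusion has a transition density $\Gamma_r(y,y';x,x')$, from
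$(y,y')$ to $(x,x')$, with the following properties
\cite[Chapters~1 and~9, especially \S9.6]{Fri64}. It is smooth for $r>0$. It
solves the backward equation $\partial_r\Gamma=\mathcal L\Gamma$ in $(y,y')$ and
the forward equation $\partial_r\Gamma=\mathcal L^*\Gamma$ in $(x,x')$. For each
$T<\infty$ and each multi-index $\alpha$ in the space variables,
\begin{equation}\label{eq:shorttime}
|\partial^\alpha\Gamma_r(y,y';x,x')|\le C_{T,\alpha}\,r^{-d-|\alpha|/2}
\exp\left\{-\frac{|x-y|^2+|x'-y'|^2}{C_{T,\alpha}\,r}\right\},\qquad 0<r\le T.
\end{equation}
Only the case $T=1$, $\alpha=0$ enters our constants. The other cases justify the
integrations by parts and the differentiations under the integral sign below.

\subsection{The quenched transition density}

Define $K_{s,t}(y,\cdot)=\Law[\varphi_{s,t}(y)\mid\F]$.

\begin{lem}\label{lem:density}
For $s<t$, the kernel $K_{s,t}(y,\dif x)$ has an $\F_{s,t}$-measurable density
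$p_{s,t}(y,x)\ge0$ that is smooth in $(y,x)$, both pathwise and in mean square.
It satisfies
\begin{equation}\label{eq:moments}
\E p_{s,t}(y,x)=G_{t-s}(x-y),\qquad
\E[p_{s,t}(y,x)p_{s,t}(y',x')]=\Gamma_{t-s}(y,y';x,x').
\end{equation}
For $q<s<t$ and $x,z\in\R^d$, almost surely,
\begin{equation}\label{eq:CK}
p_{q,t}(z,x)=\int p_{q,s}(z,y)p_{s,t}(y,x)\,\dif y.
\end{equation}
\end{lem}

\begin{proof}
Let $p^\delta(y,\cdot)$ be the convolution of $K_{s,t}(y,\cdot)$ with a smooth
probability density supported in the ball of radius $\delta$ about the origin. By
conditional independence of the two particles, the measure
$\E[K_{s,t}(y,\cdot)\otimes K_{s,t}(y',\cdot)]$ has density
$\Gamma_{t-s}(y,y';\cdot,\cdot)$. Hence
\[
\E[p^\delta(y,x)p^{\delta'}(y',x')]\to\Gamma_{t-s}(y,y';x,x')
\qquad\text{locally uniformly as }\delta,\delta'\to0.
\]
Expanding $\E|p^\delta-p^{\delta'}|^2$, we see that $p^\delta(y,x)$ converges in
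$L^2(\PP)$, locally uniformly in $(y,x)$. The limit is a density for $K_{s,t}$
and satisfies \eqref{eq:moments}. Since $\Gamma_{t-s}$ is smooth, the limit has
continuous mean-square derivatives of all orders, and so it has a smooth version
by Sobolev embedding.

The flow property and the independence of the increments of $B$ give
$K_{q,t}=K_{q,s}K_{s,t}$, which is \eqref{eq:CK} for almost every $x$. Both sides
of \eqref{eq:CK} are continuous in $x$ as elements of $L^1(\PP)$. For the right
side this follows by dominated convergence, because the two factors are
independent, $\E p_{q,s}(z,\cdot)$ is integrable, and $\E p_{s,t}$ is bounded. So
\eqref{eq:CK} holds for every $x$.
\end{proof}

In particular $u(t,x)=p_{0,t}(0,x)$. The construction commutes with spacetime
translations of the noise, so the law of the family $(p_{s,t})$ is
translation-invariant. From now on we use the notation \eqref{eq:mdef}. The
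quantities $\En(r)$, $\E M_r^2$, and $\E\|\nabla m_r\|_2^2$ do not depend on
$(t,x)$, and they are finite by \eqref{eq:moments} and \eqref{eq:shorttime}.

\subsection{The energy identity}

The next lemma is the heart of the proof. Its case $w=1$ gives
\eqref{eq:dissipation}.

\begin{lem}\label{lem:energy}
Let $w_r(y)$ and $g_r(y)$ be smooth deterministic functions of $y\in\R^d$ and of
$r$ in a compact subinterval of $(0,\infty)$. Suppose that they and their
derivatives grow at most polynomially in $y$. Then
\begin{equation}\label{eq:energy}
\frac{\dif}{\dif r}\E\langle w_r,m_r^2\rangle
=\E\langle(\partial_r+L)w_r,m_r^2\rangle-\nu\E\langle w_r,|\nabla m_r|^2\rangle.
\end{equation}
If in addition $(\partial_r+L)g_r=0$ and $g_r^2\le w_r$, then
\begin{equation}\label{eq:key}
\frac{\dif}{\dif r}\E\Big[\langle g_r,m_r\rangle^2+\kappa\langle w_r,m_r^2\rangle\Big]
\le\kappa\,\E\langle(\partial_r+L)w_r,m_r^2\rangle.
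\end{equation}
\end{lem}

\begin{proof}
The function $Q_r(y,y')=\E[m_r(y)m_r(y')]=\Gamma_r(y,y';x,x)$ solves
$\partial_rQ_r=\mathcal LQ_r$. By the chain rule,
\[
L[Q_r(y,y)]=\Big(L_y+L_{y'}+\sum_{i,j}a_{ij}\partial_{y_i}\partial_{y'_j}\Big)
Q_r\Big|_{y'=y}.
\]
Compare this with \eqref{eq:generator} at $y'=y$. Since $a-R(0)=\nu I_d$, we get
\[
\partial_r\E m_r^2=L\,\E m_r^2-\nu\E|\nabla m_r|^2.
\]
Integrating against $w_r$ proves \eqref{eq:energy}.

Next, differentiate
$\E\langle g_r,m_r\rangle^2=\iint g_r(y)g_r(y')Q_r(y,y')\,\dif y\,\dif y'$ in
$r$. After integration by parts, the terms $L_y+L_{y'}$ of $\mathcal L$ cancel
the time derivatives of $g$. Only the mixed term remains, so by \eqref{eq:young},
\[
\frac{\dif}{\dif r}\E\langle g_r,m_r\rangle^2
=\E\iint(g_r\nabla m_r)(y)\cdot R(y-y')(g_r\nabla m_r)(y')\,\dif y\,\dif y'
\le\kappa\nu\,\E\langle w_r,|\nabla m_r|^2\rangle.
\]
Adding $\kappa$ times \eqref{eq:energy} proves \eqref{eq:key}.
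\end{proof}

\subsection{Bounds on the transition density}

\begin{prop}\label{prop:decay}
The function $r\mapsto\E M_r^2+\kappa\En(r)$ is nonincreasing. For all $r>0$ and
$x\in\R^d$,
\begin{equation}\label{eq:decay}
\E M_r^2\le C,\qquad \E\|u(r)\|_2^2=\En(r)\le Cr^{-d/2},\qquad
\E u(r,x)^2\le Cr^{-d}.
\end{equation}
\end{prop}

\begin{proof}
The monotonicity is \eqref{eq:key} with $g=w=1$. For $r\le1$,
\eqref{eq:shorttime} gives
$\E M_r^2=\iint\Gamma_r(y,y';x,x)\,\dif y\,\dif y'\le C$. For $r\ge1$,
monotonicity gives $\E M_r^2\le\E M_1^2+\kappa\En(1)\le C$.

Since $\|m_r\|_1=M_r$, Nash's inequality \eqref{eq:nash}, H\"older's inequality,
and \eqref{eq:dissipation} yield
\[
\En(r)\le C\big(\E\|\nabla m_r\|_2^2\big)^{d/(d+2)}\big(\E M_r^2\big)^{2/(d+2)}
\le C\big(-\En'(r)\big)^{d/(d+2)}.
\]
Thus $(\En^{-2/d})'\ge1/C$, and so $\En(r)\le Cr^{-d/2}$. By translation
invariance, $p_{0,r}(0,y)$ has the same law as $p_{0,r}(-y,0)$, whence
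$\E\|u(r)\|_2^2=\En(r)$.

Finally, take $t=2r$. By \eqref{eq:CK} we have $u(2r,x)=\langle u(r),m_r\rangle$,
and the two factors are independent. The Cauchy--Schwarz inequality gives
$\E u(2r,x)^2\le\En(r)^2\le Cr^{-d}$.
\end{proof}

\section{The stationary solution}\label{sec:stationary}

This section proves the assertions of Theorem~\ref{thm:main} that concern $U$
alone. Define
\[
U(t,x)=\liminf_{n\to\infty}M_n(t,x),
\]
where $n$ runs over the integers. This field is nonnegative and
spacetime-stationary. For each $t$, it is jointly measurable in $x$ and in the
noise before time $t$.

\begin{prop}\label{prop:U}
We have $\E U\equiv1$ and $\E U^2\le C$. For all $r>0$, we have
$\E[U(t,x)\mid\F_{t-r,t}]=M_r(t,x)$,
\begin{equation}\label{eq:tail}
\E|U(t,x)-M_r(t,x)|^2\le C(1+r)^{-d/2},
\end{equation}
and, almost surely,
\begin{equation}\label{eq:invariance}
U(t,x)=\int U(t-r,y)m_r(y)\,\dif y.
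\end{equation}
\end{prop}

\begin{proof}
Integrating \eqref{eq:CK} over the starting point gives
\begin{equation}\label{eq:MCK}
M_{r+n}(t,x)=\int M_n(t-r,y)m_r(y)\,\dif y,\qquad r,n>0.
\end{equation}
The field $M_n(t-r,\cdot)$ has mean $1$ by \eqref{eq:moments}, and it is
independent of $\F_{t-r,t}$. So $(M_r)_{r>0}$ is a mean-one martingale for the
filtration $(\F_{t-r,t})_{r>0}$. By \eqref{eq:decay} it is bounded in $L^2(\PP)$.
It therefore converges to $U(t,x)$ in $L^2(\PP)$ and is closed by this limit.
Orthogonality of increments and the monotonicity in Proposition~\ref{prop:decay}
give
\[
\E|U(t,x)-M_r|^2=\lim_{n\to\infty}\E M_n^2-\E M_r^2\le\min\{C,\kappa\En(r)\},
\]
which implies \eqref{eq:tail}. By independence and stationarity, the right sides
of \eqref{eq:invariance} and \eqref{eq:MCK} differ in $L^1(\PP)$ by at most
$\E|U(0,0)-M_n(0,0)|$. Letting $n\to\infty$ proves \eqref{eq:invariance}.
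\end{proof}

Strict positivity comes from a zero--one argument, in the spirit of the one for
the partition function of a directed polymer \cite{Bol89}.

\begin{prop}\label{prop:positive}
For every $(t,x)$, we have $U(t,x)>0$ almost surely.
\end{prop}

\begin{proof}
We first check that $M_r>0$. The random set $N=\{x:M_r(t,x)=0\}$ is determined by
$V$. With $|\cdot|$ denoting Lebesgue measure, it follows that
\[
\E\big[|\varphi_{t-r,t}^{-1}(N)|\bigm|\F\big]=\int K_{t-r,t}(y,N)\,\dif y
=\int_NM_r(t,x)\,\dif x=0.
\]
Since $\varphi_{t-r,t}$ is a diffeomorphism of $\R^d$, we get $|N|=0$ almost
surely. By Fubini's theorem and stationarity, $M_r(t,x)>0$ almost surely for each
$x$.

Now let $\theta=\PP(U(0,0)=0)$, which is less than $1$ because $\E U=1$. If
$U(t,x)=0$, then \eqref{eq:invariance} forces $U(t-r,\cdot)$ to vanish almost
everywhere on $\{m_r>0\}$. Hence
\[
M_r\one_{\{U(t,x)=0\}}\le\int\one_{\{U(t-r,y)=0\}}m_r(y)\,\dif y.
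\]
Condition on $\F_{t-r,t}$, which is independent of $U(t-r,\cdot)$, and divide by
$M_r$. This gives $\PP(U(t,x)=0\mid\F_{t-r,t})\le\theta$. Letting $r\to\infty$,
L\'evy's zero--one law yields $\one_{\{U(t,x)=0\}}\le\theta<1$ almost surely.
\end{proof}

For the remaining properties, we introduce the function $\chi_r$ given by
\begin{equation}\label{eq:chidef}
\chi_r(x-x')=\E[M_r(t,x)M_r(t,x')]=\iint\Gamma_r(y,y';x,x')\,\dif y\,\dif y'.
\end{equation}
By \eqref{eq:decay} and \eqref{eq:tail}, we have $0\le\chi_r\le C$ and
$\chi_r(z)\to\E[U(t,z)U(t,0)]$ as $r\to\infty$. Integrating the forward equation
for $\Gamma$ over $(y,y')$ gives
\begin{equation}\label{eq:chiPDE}
\partial_r\chi_r=2L\chi_r-\sum_{i,j}\partial_i\partial_j(R_{ij}\chi_r).
\end{equation}
Moreover, $\chi_r\to1$ weakly-$*$ in $L^\infty$ as $r\downarrow0$. To see this,
integrate \eqref{eq:chidef} against $\phi\in\mathcal C_{\mathrm c}(\R^{2d})$. The
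function $\iint\Gamma_r(y,y';x,x')\phi(x,x')\,\dif x\,\dif x'$ tends to
$\phi(y,y')$, and \eqref{eq:shorttime} provides an integrable majorant.

\begin{prop}\label{prop:corr}
The correlation bounds \eqref{eq:spacecorr} and \eqref{eq:timecorr} hold.
\end{prop}

\begin{proof}
Since $\E U^2\le C$, it suffices to prove \eqref{eq:spacecorr} when $z=x_1-x_2$
is so large that $|z|\ge1$ and $\supp R$ lies in the ball of radius $|z|/2$ about
the origin. The function $\tau\mapsto G_{2\tau}*\chi_{r-\tau}(z)$ on $(0,r)$ has
limits $\chi_r(z)$ at $0$ and $1$ at $r$. By \eqref{eq:chiPDE}, its derivative is
$\sum_{i,j}(\partial_i\partial_jG_{2\tau})*(R_{ij}\chi_{r-\tau})(z)$. As $\chi$
is bounded, we obtain
\[
|\chi_r(z)-1|\le C\int_0^\infty\tau^{-d/2-1}\e^{-|z|^2/(C\tau)}\,\dif\tau
\le C|z|^{-d}.
\]
Letting $r\to\infty$ proves \eqref{eq:spacecorr}.

For \eqref{eq:timecorr}, we may assume that $r=t_1-t_2>0$. Then $M_r(t_1,x_1)$ is
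independent of $U(t_2,x_2)$, so the covariance equals
$\E[(U(t_1,x_1)-M_r(t_1,x_1))(U(t_2,x_2)-1)]$. The Cauchy--Schwarz inequality and
\eqref{eq:tail} bound this by $C(1+r)^{-d/4}$ in absolute value.
\end{proof}

\begin{prop}\label{prop:incompressible}
Let $h=\sum_{i,j}\partial_i\partial_jR_{ij}$. Each of the three conditions in
Theorem~\ref{thm:main} is equivalent to $h\equiv0$.
\end{prop}

\begin{proof}
Differentiating the covariance of $V(1,\cdot)$ gives
\[
\E[(\nabla\cdot V)(1,z)\,V_j(1,0)]=\sum_i\partial_iR_{ij}(z),\qquad
\E|(\nabla\cdot V)(1,z)|^2=-h(0).
\]
So $\nabla\cdot V\equiv0$ implies $\sum_i\partial_iR_{ij}\equiv0$ for all $j$,
which implies $h\equiv0$, which in turn implies $\nabla\cdot V\equiv0$.

If $U\equiv1$, then $M_r\equiv1$ by Proposition~\ref{prop:U}. Thus
$\chi_r\equiv1$, and \eqref{eq:chiPDE} reads $h\equiv0$. Conversely, using the
backward equation in \eqref{eq:chidef} and integrating by parts, we find
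\[
\partial_r\chi_r(x-x')=-\iint h(y-y')\Gamma_r(y,y';x,x')\,\dif y\,\dif y'.
\]
If $h\equiv0$, then $\chi_r$ stays equal to its initial value $1$. Hence
$\E U^2=1=(\E U)^2$, and $U\equiv1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to estimate the first two terms of \eqref{eq:split}. Both bounds
involve the increasing function
\[
\ell(t)=\int_0^t(1\wedge\tau^{-d/2})\,\dif\tau.
\]
For $t\ge1$, we have $\ell(t)\ge t^{1-d/2}$ and
\begin{equation}\label{eq:ell}
\ell(t)\le2t^{1/2}\one_{d=1}+(1+\log t)\one_{d=2}+3\cdot\one_{d\ge3}.
\end{equation}
We begin by showing that a slowly varying test function can hardly distinguish
$u(s)$ from $G_s$.

\begin{prop}\label{prop:early}
For $s\ge2$ and every deterministic $f\in H^1(\R^d)$,
\[
\E\langle u(s)-G_s,f\rangle^2\le Cs^{-d/2}\ell(s)\|\nabla f\|_2^2.
\]
\end{prop}

\begin{proof}
Both sides are continuous on $H^1$ by \eqref{eq:decay}, so we may assume that
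$f\in\mathcal C^\infty_{\mathrm c}$ and $\|\nabla f\|_2=1$. Put
$F_\tau=G_{s-\tau}*\nabla f$. Then
\[
\|F_\tau\|_2\le1,\qquad
\|F_\tau\|_\infty^2\le\|G_{s-\tau}\|_2^2\le C(s-\tau)^{-d/2}.
\]
Let $(X,Y)$ be the two-point motion started at $(0,0)$. It\^o's formula gives
\[
f(X(s))-\langle G_s,f\rangle=\int_0^sF_\tau(X(\tau))\cdot\dif X(\tau),
\]
and likewise for $Y$. Multiply the two identities and take expectations. Since
$X(s)$ and $Y(s)$ are conditionally independent with density $u(s)$, the result
is
\[
\E\langle u(s)-G_s,f\rangle^2=\int_0^sI(\tau)\,\dif\tau,\qquad
I(\tau)=\E\big[F_\tau(X(\tau))\cdot R(X(\tau)-Y(\tau))F_\tau(Y(\tau))\big].
\]
Clearly $I(\tau)\le C\|F_\tau\|_\infty^2$. Conditioning on $\F$ and using
\eqref{eq:young}, we also have $I(\tau)\le C\E\|u(\tau)F_\tau\|_2^2$. Now apply
\eqref{eq:decay}. For $\tau\le s/2$,
\[
I(\tau)\le C\|F_\tau\|_\infty^2\big(1\wedge\E\|u(\tau)\|_2^2\big)
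\le Cs^{-d/2}(1\wedge\tau^{-d/2}),
\]
while for $\tau\ge s/2\ge1$,
\[
I(\tau)\le C\|F_\tau\|_2^2\,\sup_y\E u(\tau,y)^2\le C\tau^{-d}
\le Cs^{-d/2}(1\wedge\tau^{-d/2}).
\]
Integrating in $\tau$ finishes the proof.
\end{proof}

Next we show that $m_r$ sees the Gaussian density as nearly constant.

\begin{prop}\label{prop:late}
For $1\le r\le t/2$ and $x\in\R^d$,
\[
\E\langle G_{t-r}-G_t(x),m_r\rangle^2\le Ct^{-d-1}\ell(t).
\]
\end{prop}

\begin{proof}
The function $g_r(y)=G_{t-r}(y)-G_t(x)$ solves $(\partial_r+L)g_r=0$. For
$s\in[t/2,t]$ we have $|\nabla G_s|\le Ct^{-(d+1)/2}$ and
$|\partial_sG_s|\le Ct^{-d/2-1}$. Since $r^2/t\le r$, there is therefore a
constant $C_0=C_0(R,\nu)$ such that
\[
g_r(y)^2\le w_r(y):=C_0t^{-d-1}\big(r+|y-x|^2\big).
\]
Note that $(\partial_r+L)w_r=C_0t^{-d-1}(1+\tr a)$. Let
$\Phi(r)=\E[\langle g_r,m_r\rangle^2+\kappa\langle w_r,m_r^2\rangle]$. By
\eqref{eq:key} and \eqref{eq:decay},
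\[
\Phi'(r)\le Ct^{-d-1}\En(r)\le Ct^{-d-1}r^{-d/2}.
\]
By \eqref{eq:moments} and \eqref{eq:shorttime},
\[
\Phi(1)\le\iint\sqrt{w_1(y)w_1(y')}\,\Gamma_1(y,y';x,x)\,\dif y\,\dif y'
+\kappa\int w_1(y)\Gamma_1(y,y;x,x)\,\dif y\le Ct^{-d-1}.
\]
Hence $\E\langle g_r,m_r\rangle^2\le\Phi(r)\le Ct^{-d-1}\ell(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of $U$ were established in
Propositions~\ref{prop:U}--\ref{prop:incompressible}. Let $t\ge4$ and $x\in\R^d$.
By \eqref{eq:dissipation}, the mean value theorem, and \eqref{eq:decay}, there is
a deterministic $r\in[t/4,t/2]$ with
\[
\nu\E\|\nabla m_r\|_2^2=-\En'(r)\le\frac4t\,\En(t/4)\le Ct^{-d/2-1}.
\]
Put $s=t-r\ge t/2$. By \eqref{eq:CK} we have $u(t,x)=\langle u(s),m_r\rangle$,
which gives the decomposition \eqref{eq:split}. Since $m_r$ is independent of
$u(s)$, we can apply Proposition~\ref{prop:early} conditionally on $\F_{s,t}$,
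with $f=m_r$. This bounds the first term:
\[
\E\langle u(s)-G_s,m_r\rangle^2\le Ct^{-d/2}\ell(t)\,\E\|\nabla m_r\|_2^2
\le Ct^{-d-1}\ell(t).
\]
Proposition~\ref{prop:late} gives the same bound for the second term. For the
third, \eqref{eq:tail} gives
\[
G_t(x)^2\,\E|M_r-U(t,x)|^2\le Ct^{-d}t^{-d/2}\le Ct^{-d-1}\ell(t).
\]
Therefore $\E|u(t,x)-G_t(x)U(t,x)|^2\le Ct^{-d-1}\ell(t)$, and \eqref{eq:main}
follows from \eqref{eq:ell}.

If $x\cdot a^{-1}x\le ct\log t$, then $G_t(x)^{-2}\le Ct^{d+c}$. The supremum in
\eqref{eq:ratio} is thus at most $Ct^{c-1}\ell(t)$, which tends to $0$ for $c$ in
the stated range.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHL26}
G.~Barraquand, A.~K. Hartmann, and P.~Le~Doussal.
Random walks in Dirichlet random environment in dimension $d+1$.
Preprint, 2026, arXiv:2607.20279.

\bibitem{BCR16}
N.~Berger, M.~Cohen, and R.~Rosenthal.
Local limit theorem and equivalence of dynamic and static points of view for
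certain ballistic random walks in i.i.d.\ environments.
\emph{Ann. Probab.}, 44(4):2889--2979, 2016.

\bibitem{BMP99}
C.~Boldrighini, R.~A. Minlos, and A.~Pellegrinotti.
Central limit theorem for a random walk in dynamical environment: integral and
local.
\emph{Theory Stoch. Process.}, 5, 1999.

\bibitem{Bol89}
E.~Bolthausen.
A note on the diffusion of directed polymers in a random environment.
\emph{Comm. Math. Phys.}, 123(4):529--534, 1989.

\bibitem{DeGu22}
J.-D. Deuschel and X.~Guo.
Quenched local central limit theorem for random walks in a time-dependent
balanced random environment.
\emph{Probab. Theory Related Fields}, 182:111--156, 2022.

\bibitem{DP25}
H.~Drillick and S.~Parekh.
Random walks in space-time random media in all spatial dimensions: the full
subcritical fluctuation regime.
Preprint, 2025, arXiv:2510.22155.

\bibitem{DGP25}
T.~D. Drivas, L.~Galeati, and U.~Pappalettera.
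Anomalous dissipation and regularization in isotropic Gaussian turbulence.
Preprint, 2025, arXiv:2509.10211.

\bibitem{DG22}
A.~Dunlap and Y.~Gu.
A quenched local limit theorem for stochastic flows.
\emph{J. Funct. Anal.}, 282(6):109372, 2022. arXiv:2105.07907.

\bibitem{Esc00}
L.~Escauriaza.
Bounds for the fundamental solution of elliptic and parabolic equations in
nondivergence form.
\emph{Comm. Partial Differential Equations}, 25(5--6):821--845, 2000.

\bibitem{Fri64}
A.~Friedman.
\emph{Partial Differential Equations of Parabolic Type}.
Prentice-Hall, 1964.

\bibitem{GV00}
K.~Gaw\k{e}dzki and M.~Vergassola.
Phase transition in the passive scalar advection.
\emph{Phys. D}, 138:63--90, 2000. arXiv:cond-mat/9811399.

\bibitem{Kom26}
T.~Komorowski.
Motions in a compressible random environment. Part II: Homogenization of a
passive tracer motion in a Gaussian, compressible velocity field.
Preprint, 2026, arXiv:2612.38807.

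\bibitem{KLM25}
S.~Kotitsas, D.~Luo, and M.~Maurelli.
Edwards--Wilkinson limit for a stochastic advection-diffusion PDE.
Preprint, 2025, arXiv:2509.07956.

\bibitem{Kun97}
H.~Kunita.
\emph{Stochastic Flows and Stochastic Differential Equations}.
Cambridge University Press, 1997.

\bibitem{LJR02}
Y.~Le~Jan and O.~Raimond.
Integration of Brownian vector fields.
\emph{Ann. Probab.}, 30(2):826--873, 2002.

\bibitem{Nas58}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{RAS05}
F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
An almost sure invariance principle for random walks in a space-time random
environment.
\emph{Probab. Theory Related Fields}, 133(3):299--314, 2005.

\end{thebibliography}

\end{document}
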